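# A one-function proof of the averaging principle for particle systems with pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fromion, Robert and Zaherddine proved an averaging principle for a Markov chain with three time scales, in which particles of several types bind reversibly to agents that are created and degraded. We give a short, self-contained proof. It uses one quadratic function, centred on the limiting trajectory, whose weights make the slow and fast error terms cancel exactly. The Poisson law of the free agents then follows by balancing up-crossings and down-crossings. The proof also weakens the assumption on the initial state and gives error bounds.

## 1. The theorem

### The model

Fix $J\ge1$ and rates $\lambda_j,\eta_j,\delta>0$ and $\beta\ge0$. Put $\rho_j=\eta_j/\lambda_j$, and write $\|x\|=\sum_j|x_j|$ and $\mathbb N=\{0,1,\dots\}$.

There are $N$ particles, of which $Nc_j^N$ have type $j\in\{1,\dots,J\}$, and $c_j^N\to c_j>0$. A free particle of type $j$ and a free agent pair at rate $\lambda_j$, and such a pair splits at rate $\eta_j$. Agents are created at rate $\beta$, and each free agent dies at rate $\delta$.

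Let $F_{j,N}(t)$ count the free particles of type $j$, and let $Z_N(t)$ count the free agents. Suppressing $N$ from the notation, set
$$X(t)=F_N(Nt)/N,\qquad Z(t)=Z_N(Nt).$$
From a state $(x,z)$, where $0\le x_j\le c_j^N$, the chain $(X,Z)$ moves as follows.

| Event | New state | Rate |
|---|---|---|
| splitting | $(x+e_j/N,\ z+1)$ | $N^2\eta_j(c_j^N-x_j)$ |
| pairing | $(x-e_j/N,\ z-1)$ | $N^2\lambda_jx_jz$ |
| creation | $(x,\ z+1)$ | $N\beta$ |
| death | $(x,\ z-1)$ | $N\delta z$ |

### The limit

The map $v\mapsto\sum_jc_j\rho_j/(\rho_j+v)$ has negative derivative and sends $[0,\infty)$ onto $(0,1]$. Let $\phi$ be its smooth inverse. For $h_0\in(0,1]$, define $H$ by
$$H'=\delta\phi(H)-\beta,\qquad H(0)=h_0 .$$
The function $\delta\phi-\beta$ is decreasing and vanishes at $H_\infty=\sum_jc_j\rho_j/(\rho_j+\beta/\delta)\in(0,1]$. So $H$ exists for all time and moves monotonically from $h_0$ towards $H_\infty$. Put
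$$u(t)=\phi(H(t)),\qquad f_j(t)=\frac{c_j\rho_j}{\rho_j+u(t)} .$$
These functions are bounded and $C^1$, each $f_j$ is bounded away from $0$, and
$$\sum_jf_j=H,\qquad H'=\delta u-\beta,\qquad \eta_j(c_j-f_j)=\lambda_jf_ju. \tag{1}$$

**Theorem.** *Let the initial states be deterministic, with $\|X(0)\|\to h_0\in(0,1]$ and $Z(0)/N\to0$, so that*
$$\varepsilon_N:=\frac1N+\|c^N-c\|^2+\big(\|X(0)\|-h_0\big)^2+\Big(\frac{Z(0)}N\Big)^2\longrightarrow0 .$$
*Fix $T>0$. There is a constant $K$, depending only on $T$, $h_0$, $c$ and the rates, such that the following hold.*

**(a)** *For all large $N$ and all $a\in(0,1]$,*
$$\mathbb P\Big(\sup_{t\le T}\big|\,\|X(t)\|-H(t)\big|\ge a\Big)\le \frac{K\varepsilon_N}{a^3}.$$

**(b)** *For all large $N$,*
$$\mathbb E\int_0^T\|X(t)-f(t)\|^2\,dt\le K\varepsilon_N .$$

**(c)** *For every bounded continuous $g$ on $[0,T]\times[0,1]^J\times\mathbb N$,*
$$\int_0^Tg(t,X(t),Z(t))\,dt\ \longrightarrow\ \int_0^T\sum_{k\ge0}g(t,f(t),k)\,e^{-u(t)}\frac{u(t)^k}{k!}\,dt\qquad\text{in }L^1(\mathbb P).$$

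## 2. Previous work and what is new

### The known result

The main theorem of Fromion, Robert and Zaherddine [1, Theorem 13] assumes that $X(0)\to\bar f_0\ne0$ and that $Z(0)=z_0$ is fixed. It has two conclusions, and both follow from the theorem above with $h_0=\|\bar f_0\|$.

The first is that $\|X\|$ converges in distribution to $H$, uniformly on compact time intervals. This follows from (a). In [1], the equation for $H$ is written in the separated form
$$\int_{h_0}^{H(t)}\frac{dv}{\delta\phi(v)-\beta}=t,$$
which is to be read as $H\equiv H_\infty$ when $h_0=H_\infty$.

The second is that the occupation measure of $(t,X(t),Z(t))$ converges in distribution, as a random Radon measure on $\mathbb R_+\times[0,1]^J\times\mathbb N$, to the measure on the right of (c). The topology on Radon measures is generated by countably many compactly supported continuous test functions. So (c) gives this convergence in probability, and hence in distribution.

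### The known proof

The proof in [1, Section 4] is the only one I know. It builds on Kurtz's averaging method [2] and proceeds as follows.

1. Stop the process and dominate $Z$ by an $M/M/\infty$ queue, using the asymptotics of the queue's hitting times.
2. Prove tightness and uniform integrability for the occupation measures, and disintegrate a subsequential limit.
3. Identify the conditional law of $z$ given $x$ in that limit.
4. Average a second time to obtain equations for the law of $x$.
5. Solve these by a conditional-expectation argument, identify $H$, and remove the stopping.

Occupation-measure limits are also the method of later work on related networks [3, 4, 5]. In [3] they are identified with the help of entropy functions. Direct error estimates for fluid limits are developed in [6], and in [7] for chains with fast variables, using corrector functions.

### What is new

The main contribution is the proof. The single drift inequality of Section 3 controls the total mass, the individual coordinates and the size of $Z$ together. It holds on the whole state space, and it gives (a) and (b) before anything is known about the law of $Z$. The proof uses no stopped process, coupling, hitting-time asymptotics, subsequential limit, disintegration or corrector.

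There are two by-products. The bounds in (a) and (b) are quantitative. The initial condition is also weaker: the vector $X(0)$ need not converge, and $Z(0)$ may be any $o(N)$ sequence.

Several ingredients have precedents. The total number of agents is used as the slow variable in [1]. Adding a slow and a fast quadratic Lyapunov function is classical in singular perturbation theory [8]. Differentiating a distance to the expected limit is the idea behind the relative entropy method [9]. Section 5 uses the usual balance argument for birth-and-death chains. The new point is the function (2) and the cancellation in its drift.

### Tools and conventions

Let $\mathcal A=\partial_t+L$, where $L$ is the generator given by the table. Write $G(t)$ for $G(t,X(t),Z(t))$. We use three textbook facts.

- **Dynkin's formula.** The process $M(t)=G(t)-G(0)-\int_0^t\mathcal AG(s)\,ds$ is a martingale, and $\mathbb EM(T)^2$ is the expected sum of the squared jumps of $G(t)$ on $[0,T]$.
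- **Compensation.** The expected sum of a nonnegative function over the jumps of the chain equals its expected time integral against the jump rates.
- **The maximal inequality.** A nonnegative right-continuous supermartingale $S$ satisfies $\mathbb P(\sup_{t\le T}S(t)\ge r)\le\mathbb ES(0)/r$ for $r>0$.

On $[0,T]$, $Z$ is at most $N+Z(0)$ plus the number of creations, which is Poisson. So the chain does not explode. Dynkin's formula applies whenever $G$ is $C^1$ in $t$ and both $G$ and $\partial_tG$ grow at most polynomially in $z$.

From now on $t\le T$, and $N$ is large enough that $Z(0)\le N$. The constant $K$ may change from line to line. Unless stated otherwise, constants depend only on $T$, $h_0$, $c$ and the rates.

## 3. The drift inequality

Define the errors
$$y_j=x_j-f_j(t),\qquad w=\|x\|-\frac zN-H(t)=\sum_jy_j-\frac zN .$$
The drifts of $w$ and $y_j$ both contain the rapidly oscillating quantity $z-u$, with opposite signs. We choose weights that eliminate it:
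$$\boxed{\ V(t,x,z)=\frac{w^2}{\delta}+\frac1N\sum_{j=1}^J\frac{y_j^2}{\lambda_jf_j(t)}\ } \tag{2}$$

**Lemma.** *Let $\kappa=\min_j\rho_j$. There is a constant $K_0$ such that, at every state and every $t\le T$,*
$$\mathcal AV\le-\kappa\|y\|^2-\frac{z^2}N+K_0\varepsilon_N .$$

*Proof.* Pairing and splitting leave $w$ unchanged. It jumps by $-1/N$ at rate $N\beta$ and by $+1/N$ at rate $N\delta z$, and $\partial_tw=\beta-\delta u$. Hence
$$\mathcal A\Big(\frac{w^2}\delta\Big)=2(z-u)w+\frac{\beta/\delta+z}{N}
=2(z-u)\sum_jy_j-\frac{2z^2}N+O\Big(\frac{1+z}N\Big). \tag{3}$$

Next, $y_j$ jumps by $\pm1/N$ at total rate $O(N^2(1+z))$, and $|y_j|\le1$. Expanding the square gives
$$\mathcal A\Big(\frac{y_j^2}{N\lambda_jf_j}\Big)=\frac{2y_j}{\lambda_jf_j}\Big[\eta_j(c_j^N-x_j)-\lambda_jx_jz\Big]+O\Big(\frac{1+z}N\Big),$$
where the error term collects the squared jumps and the time derivative. Put $d_j=c_j^N-c_j$. By the last identity in (1), the bracket equals
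$$-\lambda_jf_j(z-u)-\lambda_jzy_j+\eta_j(d_j-y_j).$$
The middle term contributes $-2zy_j^2/f_j\le0$, and $2y_j(d_j-y_j)\le d_j^2-y_j^2$. Therefore
$$\mathcal A\Big(\frac{y_j^2}{N\lambda_jf_j}\Big)\le-2(z-u)y_j+\frac{\rho_j}{f_j}\big(d_j^2-y_j^2\big)+O\Big(\frac{1+z}N\Big). \tag{4}$$

Sum (4) over $j$ and add (3). The terms containing $z-u$ cancel, leaving
$$\mathcal AV\le-\kappa\sum_j\frac{y_j^2}{f_j}+K\|d\|^2+\frac{K(1+z)-2z^2}N .$$
Since $\sum_jf_j\le1$, Cauchy–Schwarz gives $\sum_jy_j^2/f_j\ge\|y\|^2$. Together with $Kz\le z^2+K^2/4$, this proves the lemma. ∎

## 4. Proof of (a) and (b)

By the lemma and Dynkin's formula,
$$S(t)=V(t)+\int_0^t\Big(\kappa\|X(s)-f(s)\|^2+\frac{Z(s)^2}N\Big)ds+K_0\varepsilon_N(T-t)$$
is a nonnegative supermartingale on $[0,T]$. Moreover $S(0)\le K\varepsilon_N$. Indeed, $w(0)^2\le2\varepsilon_N$, and the second term of (2) is $O(1/N)$ whatever $X(0)$ is.

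The inequality $\mathbb ES(T)\le S(0)$ proves (b), and also gives
$$\mathbb E\int_0^TZ^2\,dt\le KN\varepsilon_N. \tag{5}$$
Since $S\ge w^2/\delta$, the maximal inequality gives
$$\mathbb P\Big(\sup_{t\le T}|w(t)|\ge a/2\Big)\le K\varepsilon_N/a^2. \tag{6}$$

Now $\|X\|-H=w+Z/N$, so it remains to bound $Z/N$. The process $Z$ jumps upwards at rate at most $KN^2$, and a jump from $z$ increases $Z^3$ by at most $7(1+z^2)$. The supremum of $Z^3$ is at most its initial value plus the sum of these increases. By compensation and (5),
$$\mathbb E\sup_{t\le T}Z(t)^3\le Z(0)^3+KN^2\,\mathbb E\int_0^T(1+Z^2)\,dt\le KN^3\varepsilon_N .$$
Markov's inequality gives $\mathbb P(\sup_{t\le T}Z(t)/N\ge a/2)\le K\varepsilon_N/a^3$. With (6), this proves (a). ∎

## 5. Proof of (c)

For processes $\xi,\zeta$ that depend on $N$ and are uniformly bounded, write $\xi\approx\zeta$ if
$$\mathbb E\Big|\int_0^T\psi(t)\big(\xi(t)-\zeta(t)\big)\,dt\Big|\longrightarrow0\qquad\text{for every }\psi\in C[0,T].$$
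By density it suffices to check this for $\psi\in C^1[0,T]$. The relation is preserved by finite sums and by multiplication by a fixed continuous function of $t$. Put $I_k(t)=\mathbf 1_{\{Z(t)=k\}}$.

**Step 1: crossings balance.** Fix $k\in\mathbb N$. The rate of jumps of $Z$ from $k$ to $k+1$, minus the rate from $k+1$ to $k$, is $N^2D_k$, where
$$D_k=\Big(\sum_j\eta_j(c_j^N-X_j)+\frac\beta N\Big)I_k-(k+1)\Big(\sum_j\lambda_jX_j+\frac\delta N\Big)I_{k+1}.$$
For $\psi\in C^1[0,T]$, Dynkin's formula for $G=\psi(t)\mathbf 1_{\{z>k\}}$ reads
$$N^2\int_0^T\psi D_k\,dt=G(T)-G(0)-\int_0^T\psi'\,\mathbf 1_{\{Z>k\}}\,dt-M(T).$$
The first three terms on the right are bounded uniformly in $N$. The jumps of $G(t)$ are bounded and occur at rate at most $K(k+1)N^2$, so $\mathbb EM(T)^2=O_{k,\psi}(N^2)$. Dividing by $N^2$ gives $D_k\approx0$.

By (b), we may replace $X$ by $f$ in $D_k$. We may also replace $c^N$ by $c$ and drop the terms of order $1/N$. By (1), the result is
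$$\Big(\sum_j\lambda_jf_j\Big)\big(uI_k-(k+1)I_{k+1}\big)\approx0 .$$
The first factor is continuous and positive, so $(k+1)I_{k+1}\approx uI_k$. By induction,
$$I_k\approx\frac{u^k}{k!}\,I_0\qquad(k\in\mathbb N). \tag{7}$$

**Step 2: normalisation.** The number of deaths is at most the initial number of agents plus the number of creations. Taking expectations gives $N\delta\,\mathbb E\int_0^TZ\,dt\le2N+N\beta T$. Since $I_k$ summed over $k>m$ is at most $Z/m$, and $u$ is bounded,
$$\lim_{m\to\infty}\ \sup_N\ \mathbb E\int_0^T\sum_{k>m}\Big(I_k+\frac{u^k}{k!}\Big)dt=0. \tag{8}$$
We may therefore sum (7) over all $k$, which gives $1\approx e^uI_0$. Thus $I_0\approx e^{-u}$, and (7) becomes
$$I_k\approx e^{-u}\frac{u^k}{k!}. \tag{9}$$

**Step 3: test functions.** For fixed $k$, the function $g(\cdot,\cdot,k)$ is bounded and uniformly continuous. So (b) and then (9) give
$$g(t,X,k)\,I_k\ \approx\ g(t,f,k)\,I_k\ \approx\ g(t,f,k)\,e^{-u}\frac{u^k}{k!}.$$
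Since $g$ is bounded, (8) again allows us to sum over all $k$. Taking $\psi=1$ proves (c) and completes the proof of the theorem. ∎

## References

These are cited for credit and comparison. The proof uses no result from them.

1. V. Fromion, P. Robert and J. Zaherddine, *A stochastic analysis of particle systems with pairing*, Stochastic Processes and their Applications (2024); arXiv:2310.04833. Numbering refers to the arXiv version.
2. T. G. Kurtz, *Averaging for martingale problems and stochastic approximation*, in Applied Stochastic Analysis, Springer, 1992, 186–209.
3. L. Laurence and P. Robert, *Analysis of stochastic chemical reaction networks with a hierarchy of timescales*, arXiv:2408.15697.
4. A. Ganguly and W. R. KhudaBukhsh, *Asymptotic analysis of the total quasi-steady state approximation for the Michaelis–Menten enzyme kinetic reactions*, arXiv:2503.20145.
5. V. Fromion, P. Robert and J. Zaherddine, *Stochastic models of resource allocation in chemical reaction networks*, arXiv:2511.22252.
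6. R. W. R. Darling and J. R. Norris, *Differential equation approximations for Markov chains*, arXiv:0710.3269.
7. M. J. Luczak and J. R. Norris, *Averaging over fast variables in the fluid limit for Markov chains: application to the supermarket model with memory*, arXiv:1001.0895.
8. A. Saberi and H. Khalil, *Quadratic-type Lyapunov functions for singularly perturbed systems*, IEEE Transactions on Automatic Control 29 (1984), 542–550.
9. H.-T. Yau, *Relative entropy and hydrodynamics of Ginzburg–Landau models*, Letters in Mathematical Physics 22 (1991), 63–80.
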